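\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\title[Factored arrangements and homotopy groups]{Factored arrangements that are not $K(\pi,1)$: combinatorics and homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We solve a problem of Falk and Randell in the negative: a factored hyperplane arrangement need not be $K(\pi,1)$. For every $r\geq 3$ we consider a real arrangement of $3r+1$ hyperplanes and rank $r+1$. We show that it is inductively factored, that all its proper localizations are supersolvable, and that the first non-zero higher homotopy group of its complement is $\pi_{r-1}$. The first example has ten hyperplanes and rank four. By a theorem of Paris, no real counterexample has smaller rank.
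\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

Let $\A$ be a central arrangement of hyperplanes in $V=\C^\ell$, with intersection lattice $L(\A)$ and complement $M(\A)$. One says that $\A$ is $K(\pi,1)$ if $\pi_k(M(\A))=0$ for all $k\geq 2$. One says that $\A$ is {\it factored}, or {\it nice}, if its hyperplanes can be divided into blocks so that the Orlik--Solomon algebra is, as a graded vector space, the tensor product of the subspaces spanned by $1$ and the generators of one block. Terao \cite{T2} expressed this condition in terms of $L(\A)$, see Definition \ref{nice}.

\medskip

The basic examples are the supersolvable arrangements. They are of fiber type \cite{T1}, hence $K(\pi,1)$. In their survey \cite{FR2}, Falk and Randell posed the problem of deciding whether all factored arrangements, of any rank, are $K(\pi,1)$.

\medskip

The main evidence is the theorem of Paris \cite{P}: a factored arrangement of rank three which is defined over the reals is $K(\pi,1)$. In this respect factored arrangements behave better than free ones, for which Edelman and Reiner \cite{ER} found real counterexamples of rank three. More recently, M\"oller, M\"ucksch and R\"ohrle \cite{MMR} proved that factored arrangements are formal, a property which every $K(\pi,1)$ arrangement has by \cite{FR1}.

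We show that the answer is negative in every rank $\geq 4$. The examples are the arrangements $\W_r$ in $\C^{r+1}$ defined by
\begin{equation}
\label{Q}
x_0\,\prod_{i=1}^r(x_i^2-x_0^2)\cdot\prod_{i=1}^{r-1}(x_i-x_{i+1})\cdot(x_r+x_1)=0.
\end{equation}
This family is due to DiPasquale \cite{DP}, see also DiPasquale and Wakefield \cite{DW} for rank four. It occurs there as a source of free arrangements with a non-free restriction.

In section 2 we prove that $\W_r$ is factored, and even inductively factored in the sense of Jambu and Paris \cite{JP}, see Theorem \ref{comb}. We also prove that its proper localizations are supersolvable, so they give no obstruction to the $K(\pi,1)$ property.

In section 3 we prove that, for $r\geq 3$,
\[
\pi_k(M(\W_r))=0 \ \text{ for } 2\leq k\leq r-2, \qquad \pi_{r-1}(M(\W_r))\neq 0,
\]
see Theorem \ref{main}. Thus the bound on the rank in Paris' theorem is sharp. Moreover, every integer $k\geq 2$ is the degree of the first non-zero higher homotopy group of some inductively factored arrangement. The essential sphere is the boundary of the top cell of a torus, as in Hattori's work on generic arrangements \cite{H} and in the simple triangle test of \cite{FR1}. Here it lies near the hyperplane $x_0=0$, and we detect it in a finite cover on which the hyperplanes $x_i=x_{i+1}$ split.

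The arrangement $\W_3$ is of ideal type in the root system $D_4$. For this reason our theorem contradicts a statement in \cite{AR}. We discuss this in Remark \ref{ideal}, where we also give a second argument that $\W_r$ is not $K(\pi,1)$.

Throughout the paper we put $x_{r+1}=-x_1$. The last $r$ factors in \eqref{Q} are then the forms $x_i-x_{i+1}$ for $1\leq i\leq r$.

\section{A family of factored arrangements}
\label{sect1}

For $X\in L(\A)$, the {\it localization} $\A_X$ consists of the hyperplanes of $\A$ containing $X$. For $H\in\A$, the {\it restriction} $\A^H$ is the arrangement cut out on $H$ by the other hyperplanes.

\begin{definition}[\cite{T2}]
\label{nice}
A partition $\Pi$ of $\A$ is a {\it factorization} if the following two conditions hold.
\begin{enumerate}
\item Whenever one hyperplane is chosen from each block, the chosen hyperplanes are linearly independent.
\item For each $X\in L(\A)$ with $X\neq V$, some block contains exactly one hyperplane of $\A_X$.
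\end{enumerate}
The arrangement $\A$ is {\it factored} if it has a factorization.
\end{definition}

We use the inductive version of this notion in the form given by Hoge and R\"ohrle.

\begin{definition}[\cite{JP, HR}]
\label{indfac}
The {\it inductively factored} pairs $(\A,\Pi)$, where $\Pi$ is a partition of $\A$, form the smallest class which contains the empty arrangements and is closed under the following rule. Let $H$ belong to a block $\Lambda$ of $\Pi$, and assume that
\begin{equation}
\label{restr}
\A\setminus\Lambda\longrightarrow \A^H,\qquad H'\mapsto H'\cap H,
\end{equation}
is a bijection. Give $\A\setminus\{H\}$ the partition induced by $\Pi$, and give $\A^H$ the partition transported by \eqref{restr}. If these two pairs are inductively factored, then so is $(\A,\Pi)$.
\end{definition}

For $r\geq 1$, write $E_i=\{x_i=x_{i+1}\}$ and divide $\W_r$ into the blocks
\begin{equation}
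\label{blocks}
\Pi_0=\big\{\{x_0=0\}\big\},\qquad
\Pi_i=\big\{\{x_i=x_0\},\ \{x_i=-x_0\},\ E_i\big\},\quad 1\leq i\leq r.
\end{equation}
When $r=1$, the hyperplane $E_1$ is $\{x_1=0\}$. We also need the deletion $\PP_r=\W_r\setminus\{E_r\}$, with the induced partition. The next lemma is an instance of the fact that supersolvable arrangements are inductively factored \cite{JP}. We include the proof in order to keep track of the partition.

\begin{lemma}
\label{path}
The arrangements $\W_1$ and $\PP_r$, for $r\geq 1$, are supersolvable. With the partitions above, they are inductively factored.
\end{lemma}

\begin{proof}
Let $\B$ be an arrangement in $\C^m$ with an inductively factored partition. Let $\Lambda$ be a finite set of hyperplanes $\{z=\lambda(x)\}$ in $\C^m\times\C$. Assume that $\{\lambda=\lambda'\}$ belongs to $\B$ for any two distinct linear forms $\lambda,\lambda'$ occurring in $\Lambda$. We claim that $(\B\times\C)\cup\Lambda$, with $\Lambda$ as a new block, is inductively factored.

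For $\Lambda=\emptyset$ there is no new block, and Definition \ref{indfac} is not affected by the factor $\C$. Otherwise choose $H\in\Lambda$. By our assumption, the projection $H\to\C^m$ identifies the restriction to $H$ with $\B$, and \eqref{restr} becomes the identity of $\B$. The claim follows by induction on $|\Lambda|$.

To obtain $\W_1$, apply this step to $\{x_0=0\}$, with $z=x_1$ and the forms $x_0,-x_0,0$. To obtain $\PP_r$, apply it first with $z=x_r$ and the forms $x_0,-x_0$. Then apply it for $i=r-1,\dots,1$, with $z=x_i$ and the forms $x_0,-x_0,x_{i+1}$. At each step, forgetting $z$ makes the new complement a bundle over the old one, with fiber a punctured line. So these arrangements are of fiber type, that is, supersolvable \cite{T1}.
\end{proof}

\begin{theorem}
\label{comb}
For every $r\geq 1$ the following hold.
\begin{enumerate}
\item The partition \eqref{blocks} is a factorization of $\W_r$.
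\item With this partition, $\W_r$ is inductively factored.
\item The localization $(\W_r)_X$ is supersolvable for each $X\in L(\W_r)$ with $X\neq\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it (1)} Choose one hyperplane from each block, and let $x$ be a point of their intersection. Then $x_0=0$, and for each $i\geq 1$ we have $x_i=0$ or $x_i=x_{i+1}$. If the first equation occurs for some $i$, then going backwards around the cycle of indices we find that all coordinates vanish. If it never occurs, then $x_1=\dots=x_r=-x_1$, and again $x=0$. Hence the $r+1$ hyperplanes are independent.

Now let $X\neq V$ be an element of $L(\W_r)$. If $X\subset\{x_0=0\}$, the block $\Pi_0$ satisfies the second condition of Definition \ref{nice}. If not, choose a point $x\in X$ with $x_0=1$ which lies only on the hyperplanes of $(\W_r)_X$. Suppose that no block has exactly one hyperplane through $x$.

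Since $X\neq V$, some block $\Pi_i$ with $i\geq 1$ has a hyperplane through $x$, and hence at least two. As $x_i$ cannot be both $1$ and $-1$, this means that
\[
x_i=x_{i+1}\in\{1,-1\}.
\]
Then the next block in the cyclic order also has a hyperplane through $x$, and the same argument applies to it. After a full turn we obtain $x_1=\dots=x_r=-x_1\in\{1,-1\}$, which is absurd.

{\it (2)} We use induction on $r$, the case $r=1$ being part of Lemma \ref{path}. For $r\geq 2$ take $H=E_r\in\Pi_r$, with coordinates $x_0,\dots,x_{r-1}$ on $H$. The hyperplanes $x_r=\pm x_0$ restrict to $x_1=\mp x_0$, and $E_{r-1}$ restricts to $x_{r-1}=-x_1$. The other equations do not involve $x_r$. Thus $\W_r^H=\W_{r-1}$, and \eqref{restr} maps $\Pi_0,\dots,\Pi_{r-1}$ bijectively onto the blocks of $\W_{r-1}$. The deletion is $\PP_r$, which is inductively factored by Lemma \ref{path}.

{\it (3)} If $X$ lies in all the $E_i$, then $X$ is the line $x_1=\dots=x_r=0$. In this case $(\W_r)_X=\{E_1,\dots,E_r\}$ is a Boolean arrangement, so it is supersolvable.

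Otherwise $X\not\subset E_i$ for some $i$. The linear map
\[
(x_0,x_1,\dots,x_r)\mapsto(x_0,x_2,\dots,x_r,-x_1)
\]
preserves $\W_r$ and permutes the $E_i$ cyclically, so we may assume that $i=r$. Then $X\in L(\PP_r)$ and $(\W_r)_X=(\PP_r)_X$. This arrangement is supersolvable, because intervals in a supersolvable lattice are supersolvable \cite{S}.
\end{proof}

\begin{example}
\label{D4}
The arrangement $\W_3$ consists of the ten hyperplanes
\[
x_0(x_1^2-x_0^2)(x_2^2-x_0^2)(x_3^2-x_0^2)(x_1-x_2)(x_2-x_3)(x_3+x_1)=0
\]
in $\C^4$. Make the substitution
\[
x_0=b,\qquad x_1=2a_1+b,\qquad x_2=-(2a_2+b),\qquad x_3=2a_3+b.
\]
Up to scalars, the ten forms become $b$, $a_i$, $a_i+b$ and $a_i+a_j+b$, with $i\neq j$. These are the positive roots of height at most three in the root system $D_4$, where $b$ is the simple root at the central node.
\end{example}

\section{Factorizations and homotopy groups}
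\label{sect2}

From now on $r\geq 3$. Put $\Sigma=\C\setminus\{1,-1\}$ and
\[
M=\{(x_1,\dots,x_r)\in\Sigma^r \ :\ x_i\neq x_{i+1}\ \text{ for } 1\leq i\leq r\}.
\]
This is the slice $x_0=1$ of $M(\W_r)$, so $M(\W_r)\cong\C^*\times M$. In particular the two spaces have the same higher homotopy groups.

We shall use two classical results.

\begin{theorem}[Andreotti--Frankel \cite{AF}]
\label{thm:AF}
A smooth complex affine variety of dimension $n$ has the homotopy type of a CW complex of dimension at most $n$.
\end{theorem}

\begin{theorem}[Hattori \cite{H}]
\label{thm:H}
Let $r\geq 3$ and $Z=\{v\in(\C^*)^r : v_1+\dots+v_r=1\}$. The inclusion $Z\subset(\C^*)^r$ induces an isomorphism on $\pi_1$, and $\pi_k(Z)=0$ for $2\leq k\leq r-2$. In particular the pair $((\C^*)^r,Z)$ is $(r-1)$-connected.
\end{theorem}

We begin with the essential sphere. Give the torus $T=(S^1)^r\subset(\C^*)^r$ its usual cell structure. Its $(r-1)$-skeleton is
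\[
K=\{\theta\in T\ :\ \theta_i=1\ \text{ for some } i\},
\]
and we denote by $\alpha:S^{r-1}\to K$ the attaching map of the top cell. Consider also
\[
Y=\{y\in(\C\setminus\{0,1\})^r\ :\ y_1\cdots y_r=-1\}
\]
and the map $\psi:Y\to(\C^*)^r$ given by $\psi(y)=(1-y_1,\dots,1-y_r)$. After eliminating $y_r$, the variety $Y$ becomes the complement of a hypersurface in $\C^{r-1}$. So Theorem \ref{thm:AF} gives
\begin{equation}
\label{HrY}
H_r(Y,\Z)=0.
\end{equation}

\begin{lemma}
\label{skeleton}
There is a continuous map $g=(g_1,\dots,g_r):K\to Y$ such that each $g_i$ has a continuous logarithm and $\psi\circ g$ is homotopic to the inclusion $K\subset(\C^*)^r$. The class of $g\circ\alpha$ has infinite order in $\pi_{r-1}(Y)$.
\end{lemma}

\begin{proof}
For $z\in S^1$ put $\rho(z)=\max\{\re z,\ 1/(2r)\}$, and for $\theta\in K$ put
\[
s(\theta)=\sum_{j=1}^r\rho(\theta_j)\theta_j .
\]
Every summand has modulus at most $1$ and real part at least $-1/(2r)$, and one summand is equal to $1$. Hence $\re s(\theta)>1/2$. The functions $u_i=\rho(\theta_i)\theta_i/s(\theta)$ therefore satisfy
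\[
u_1+\dots+u_r=1,\qquad 0<|u_i|<2.
\]
Define $g_i=\exp(\pi\sqrt{-1}\,u_i)$. Then $g_i\neq 1$ and $g_1\cdots g_r=-1$, so $g$ takes values in $Y$.

The entire function $h(u)=(1-\exp(\pi\sqrt{-1}\,u))/u$ has no zero in the disc $|u|<2$. We have
\[
1-g_i=\theta_i\cdot\rho(\theta_i)\cdot h(u_i)\cdot s(\theta)^{-1},
\]
and each of the last three factors has a continuous logarithm on $K$. So $\psi\circ g$ is homotopic to the inclusion.

Assume that $m[g\circ\alpha]=0$ for some $m\geq 1$. Let $K_m$ be obtained from $K$ by attaching an $r$-cell along $m[\alpha]$. Then $g$ extends to a map $G:K_m\to Y$. The inclusion of $K$ extends to a map $j:K_m\to T\subset(\C^*)^r$ which has degree $m$ on the top cell. All cellular differentials of $T$ and of $K_m$ vanish, so $j$ is non-zero on $H_r$.

Since $r\geq 3$, we have $\pi_1(K_m)=\pi_1(K)$. Thus $j$ and $\psi\circ G$ induce the same homomorphism on $\pi_1$. As $(\C^*)^r$ is aspherical, they are homotopic. So $\psi\circ G$ is non-zero on $H_r$, contradicting \eqref{HrY}.
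\end{proof}

The ratios $x_{i+1}/x_i$ do not define a map from $M$ to $Y$, because the coordinates $x_i$ may vanish on $M$. This difficulty disappears in a finite cover.

\begin{prop}
\label{sphere}
The group $\pi_{r-1}(M)$ contains an element of infinite order.
\end{prop}

\begin{proof}
The map $J(w)=(w+w^{-1})/2$ is an unramified double covering of $\Sigma$ by $\C\setminus\{0,1,-1\}$. It satisfies $J(-w)=-J(w)$, and $J(w)=J(w')$ holds exactly when $w=w'$ or $ww'=1$. Put $w_{r+1}=-w_1$. Applying $J$ to each coordinate, we obtain a covering $\widetilde M\to M$ of degree $2^r$, where
\[
\widetilde M=\{w\in(\C\setminus\{0,1,-1\})^r\ :\ w_i\neq w_{i+1},\ w_iw_{i+1}\neq 1\ \text{ for } 1\leq i\leq r\}.
\]
On this cover we have the map
\[
f:\widetilde M\to Y,\qquad f(w)=\Big(\frac{w_2}{w_1},\ \frac{w_3}{w_2},\ \dots,\ \frac{w_{r+1}}{w_r}\Big).
\]

Take $g$ as in Lemma \ref{skeleton}, and set
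\begin{equation}
\label{lift}
\widetilde g=R\cdot(1,\ g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_{r-1}).
\end{equation}
Since $K$ is compact, we can choose $R>1$ so large that all coordinates $w_i$ of $\widetilde g$ have modulus greater than $1$. Then $w_i\notin\{0,1,-1\}$ and $w_iw_{i+1}\neq 1$. Moreover $w_{i+1}/w_i=g_i\neq 1$ for every $i$; for $i=r$ this follows from $g_1\cdots g_r=-1$. Hence $\widetilde g$ maps $K$ to $\widetilde M$, and $f\circ\widetilde g=g$.

By Lemma \ref{skeleton}, the class of $\widetilde g\circ\alpha$ has infinite order in $\pi_{r-1}(\widetilde M)$. This group is isomorphic to $\pi_{r-1}(M)$, because $r-1\geq 2$.
\end{proof}

Theorem \ref{comb} and Proposition \ref{sphere} already settle the problem of Falk and Randell. To treat the homotopy groups of lower degree, we compare two families of affine arrangements which have a fiber in common.

Let $(a(t),b(t))$ be one of the two pairs $(t,-t)$ and $(2,t)$. In both cases $a$ and $b$ map $\Sigma$ to $\Sigma$, and $b-a$ is a non-constant affine function whose zero $t_0$ lies in $\Sigma$. Consider the $r$ functions
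\begin{equation}
\label{chain}
v_1=x_2-a(t),\qquad v_i=x_{i+1}-x_i\ \ (2\leq i\leq r-1),\qquad v_r=b(t)-x_r,
\end{equation}
and the space
\[
N=\{(t,x_2,\dots,x_r)\in\Sigma^r\ :\ v_1\cdots v_r\neq 0\}.
\]
Let $p:N\to\Sigma$ be the projection to the coordinate $t$. For $S\subset\Sigma$ write $N_S=p^{-1}(S)$, and write $N_t$ for a fiber.

\begin{lemma}
\label{fiber}
For $t\in\Sigma\setminus\{t_0\}$ and $2\leq k\leq r-2$, one has $\pi_k(N_t)\cong\pi_k(N)$.
\end{lemma}

\begin{proof}
{\it Step 1. There is a single critical point.}

Embed $N$ in $\overline N=\Sigma\times(\mathbb P^1)^{r-1}$, so that $p$ extends to a proper map. The complement of $N$ is the union of the hypersurfaces $x_i=1$, $x_i=-1$, $x_i=\infty$ and of the closures $D_i$ of the hypersurfaces $v_i=0$. Near a given point we use the coordinate $1/x_i$ in place of $x_i$ whenever $x_i=\infty$. In these coordinates all the hypersurfaces through the point are hyperplanes. Their intersections therefore define a Whitney stratification of $\overline N$, with $N$ as the open stratum.

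Let $q\in\overline N$ be a point which does not lie on all the $D_i$. The $D_i$ passing through $q$ impose equalities between consecutive terms of the sequence
\[
a(t),\ x_2,\ \dots,\ x_r,\ b(t).
\]
They cut this sequence into at least two segments of equal terms. The values in the first and the last segment lie in $\Sigma$, so no equation $x_i\in\{1,-1,\infty\}$ holds at $q$ for a coordinate in these two segments. We can thus vary $t$, move the first segment with $a(t)$ and the last one with $b(t)$, and keep all other coordinates fixed. This stays in the stratum of $q$, so $p$ is a submersion on that stratum at $q$.

The only remaining point is the point $c$ given by $t=t_0$ and $x_2=\dots=x_r=a(t_0)$. It lies on $D_1,\dots,D_r$ and on no other hypersurface of our list. The functions \eqref{chain} are coordinates centered at $c$, and
\[
v_1+\dots+v_r=b(t)-a(t)
\]
is a non-zero multiple of $t-t_0$. By Thom's first isotopy lemma \cite[Part I, \S 1.5]{GM}, the map $p:N\to\Sigma$ is locally trivial over $\Sigma\setminus\{t_0\}$.

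{\it Step 2. The local contribution.}

Let $B=\{|v|\leq\varepsilon\}$ be a small ball around $c$, and choose $0<\eta\ll\varepsilon$. Let $\Delta\subset\Sigma$ be the disc $|b-a|\leq\eta$, and let $t_1\in\partial\Delta$ be the point where $b-a=\eta$.

The coordinate axes do not meet $\partial B$ over $\Delta$. On the intersection of $\partial B$ with any larger coordinate subspace, the function $v_1+\dots+v_r$ is a submersion wherever its modulus is less than $\varepsilon$. By the isotopy lemma again, the pair $(N_\Delta\setminus\operatorname{int}B,\ N_\Delta\cap\partial B)$ is a product over $\Delta$. It follows that $N_\Delta$ deformation retracts onto $N_{t_1}\cup(N_\Delta\cap B)$.

The inclusion $N_\Delta\cap B\subset(\C^*)^r$ is a homotopy equivalence, by radial rescaling. After division by $\eta$, the set $N_{t_1}\cap B$ is the intersection of the variety $Z$ of Theorem \ref{thm:H} with a ball of radius $\varepsilon/\eta$. For $\eta$ small, this is a deformation retract of $Z$. By Theorem \ref{thm:H}, the pair $(N_\Delta\cap B,\ N_{t_1}\cap B)$ is $(r-1)$-connected. So, up to homotopy, $N_\Delta$ is obtained from $N_{t_1}$ by attaching cells of dimension at least $r$.

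{\it Step 3. Passage to the universal cover of $\Sigma$.}

Let $\widehat\Sigma$ be the universal cover of $\Sigma$, which is an open disc, and let $\widehat N\to\widehat\Sigma$ be the pull-back of $p$. This map is locally trivial away from the discrete set of lifts of $t_0$. We identify $N_t$ with the fiber over a fixed lift $\hat t$ of $t$.

Exhaust $\widehat\Sigma$ by closed discs containing $\hat t$ and having no lift of $t_0$ on their boundary. The part of $\widehat N$ over one of them retracts onto the part over a finite union of small discs around lifts of $t_0$, joined to $\hat t$ by arcs meeting only at $\hat t$. By Step 2 it is obtained from $N_t$, up to homotopy, by attaching cells of dimension at least $r$. Passing to the union, we see that $(\widehat N,N_t)$ is $(r-1)$-connected. Since $\widehat N\to N$ is a covering, the lemma follows.
\end{proof}

\begin{theorem}
\label{main}
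Let $r\geq 3$. The real arrangement $\W_r$, of rank $r+1$, is factored and inductively factored, and all its proper localizations are $K(\pi,1)$. One has $\pi_k(M(\W_r))=0$ for $2\leq k\leq r-2$, while $\pi_{r-1}(M(\W_r))$ contains an element of infinite order. In particular, $\W_r$ is not $K(\pi,1)$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{comb}, and the assertion about $\pi_{r-1}$ is Proposition \ref{sphere}. It remains to prove the vanishing. Put
\[
F=\{(x_2,\dots,x_r)\in\Sigma^{r-1}\ :\ x_2\neq 2,\ \ x_i\neq x_{i+1}\ (2\leq i\leq r-1),\ \ x_r\neq -2\}.
\]

Take first $(a,b)=(2,t)$, so that $F=N_{-2}$. A point of $N$ is obtained by choosing successively
\[
x_2\in\Sigma\setminus\{2\},\quad x_3\in\Sigma\setminus\{x_2\},\quad\dots,\quad x_r\in\Sigma\setminus\{x_{r-1}\},\quad t\in\Sigma\setminus\{x_r\}.
\]
Hence $N$ is an iterated fiber bundle in which each fiber is $\C$ minus three points, and so $N$ is aspherical. Lemma \ref{fiber} gives $\pi_k(F)=0$ for $2\leq k\leq r-2$.

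Take next $(a,b)=(t,-t)$. Then $N=M$, with $t=x_1$, and $F=N_2$. Lemma \ref{fiber} now gives $\pi_k(M)\cong\pi_k(F)=0$ in the same range.
\end{proof}

\begin{remark}
\label{ideal}
By Example \ref{D4}, the arrangement $\W_3$ is of ideal type in $D_4$. Theorem \ref{main} is therefore incompatible with the statement in \cite{AR} that all arrangements of ideal type in classical root systems are $K(\pi,1)$. Such arrangements of type $D$ are also the examples in \cite{AMR}, where it is observed that they can have a restriction which is not $K(\pi,1)$. Our variety $Y$ is of this kind: through $y_i=x_{i+1}/x_i$ it is the projectivized complement of the restriction of $\W_r$ to $\{x_0=0\}$.

In view of this conflict, here is a second argument that $M$ is not aspherical. It uses only the explicit map $g$, and no covering. Read the right hand side of \eqref{lift} in the coordinates $x_i$, and multiply it by $z\in S^1$. Since $|x_i|>1$ and $x_{i+1}/x_i=g_i\neq 1$, this defines a map $S^1\times K\to M$. Compose it with
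\[
M\to(\C^*)^{r+1},\qquad x\mapsto(x_1-1,\ x_1-x_2,\ \dots,\ x_r-x_{r+1}).
\]
We have $x_1-1=Rz-1$ and $x_i-x_{i+1}=Rz\,g_1\cdots g_{i-1}(1-g_i)$. By the first part of Lemma \ref{skeleton}, the composite is homotopic to $(z,\theta)\mapsto(z,z\theta_1,\dots,z\theta_r)$, which is an isomorphism on $\pi_1$. So $\pi_1(M)$ contains $\Z^{r+1}$. If $M$ were aspherical, Theorem \ref{thm:AF} would force $\pi_1(M)$ to have cohomological dimension at most $r$, a contradiction.
\end{remark}

\begin{remark}
\label{open}
Together with \cite{P}, Theorem \ref{main} shows that for real arrangements the implication ``factored $\Rightarrow K(\pi,1)$'' holds exactly in ranks at most three. Our sphere comes from a restriction which is not $K(\pi,1)$, and proper restrictions of arrangements of rank three are always $K(\pi,1)$. So our method does not decide the following special case.

\bigskip

{\bf (Q)} Is every factored arrangement of rank three $K(\pi,1)$, also when it is not defined over the reals?
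\end{remark}

\end{document}
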